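\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title{Overtwisted spheres with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a metric $g$ is compatible with a contact form on a closed $(2n+1)$-manifold, then the Reeb orbits are geodesics and the Ricci curvature along them is at most $2n$. The extremal bound $\Ric\geq 2n\,g$ forces the contact structure to be tight. We prove that for $n\geq 2$ no weaker lower bound does: there are overtwisted contact structures on $\Sp^{2n+1}$ which have compatible metrics with $\Ric\geq(2n-\varepsilon)g$ for every $\varepsilon>0$. For even $n$ this holds for every overtwisted structure on the sphere. Thus the contact sphere theorem has no analogue for lower Ricci bounds in any dimension above three. In dimension three we show that it fails if arbitrarily small negative pointwise pinching is allowed.
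\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension $2n+1$ with a contact form $\lambda$, and let $X$ be the Reeb vector field. A metric $g$ is {\it compatible} with $\lambda$, and with $\xi=\ker\lambda$, if
\[g=\lambda^2+\tfrac12\,d\lambda(\cdot\,,j\,\cdot)\]
for a complex structure $j$ on $\xi$, extended by $jX=0$. The model is the Hopf flow on the unit sphere. For any such metric $X$ is a divergence-free unit vector field with $\nabla_XX=0$, and (cf. \cite{Bl})
\begin{equation}\label{eq:basic}
(\nabla X)^2|_\xi=-Id+\tfrac14(\mathcal L_Xj)^2,\qquad
\Ric(X,X)=2n-\tfrac14|\mathcal L_Xj|^2 .
\end{equation}

What does positive curvature say about $\xi$? Harris and Paternain \cite{HP} showed that on a closed 3-manifold a geodesic unit vector field with $\Ric(X,X)>0$ is orthogonal to a contact structure. Gluck \cite{Gl} proved that on the round $\Sp^3$ this structure is tight; see \cite{Be} for related results. For compatible metrics in dimension three, the {\it contact sphere theorem} of Etnyre, Komendarczyk and Massot \cite{EKM} gives tightness when the sectional curvature is $4/9$-pinched. Ge and Huang \cite{GH} improved the constant to $1/4$ and, recalling Hamilton's theorem on positive Ricci curvature, left open whether it is optimal. In higher dimensions quantitative Darboux theorems were obtained in \cite{EKM2}. There are also many compatible metrics of positive Ricci curvature coming from Sasakian geometry \cite{BGN,BG}, but their contact structures are all symplectically fillable.

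By \eqref{eq:basic}, the strongest possible lower bound is $\Ric\geq2n\,g$. It forces both of the conditions studied in \cite{HP}: the flow is conformal, $\mathcal L_Xj=0$, and $(\nabla X)^2=-Id$ on $\xi$, which means that $X_*(X^\perp)$ is invariant under the Levi-Civita almost complex structure. It also forces $\xi$ to be tight, as we recall in Section 4. Our main result is that an arbitrarily small loss in the bound destroys this conclusion. Overtwistedness is meant in the sense of Borman, Eliashberg and Murphy \cite{BEM}.

\medskip

\noindent{\bf Theorem A.} {\it Let $n\geq2$. There is an overtwisted contact structure on $\Sp^{2n+1}$ which, for every $\varepsilon>0$, has a compatible metric with
\[\Ric\geq(2n-\varepsilon)\,g .\]
If $n$ is even, every overtwisted contact structure on $\Sp^{2n+1}$ has this property. If $n$ is odd, infinitely many pairwise non-isomorphic ones do.}

\medskip

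We know of no earlier example of a non-fillable closed contact manifold with a compatible metric of positive Ricci curvature.

Theorem A comes from a statement about open books. Let $F$ be a polynomial on $\C^{n+1}$ with an isolated critical point at the origin. Suppose that $F(\varsigma\cdot z)=\varsigma^DF(z)$ for the $\C^*$-action $\varsigma\cdot z=(\varsigma^{w_0}z_0,\dots,\varsigma^{w_n}z_n)$, where the $w_i$ are positive integers. The Milnor fibre of $F$ is a Liouville domain, and it has a symplectic monodromy $\mu$ which is the identity near the boundary. For $d\in\Z$ let $M_d(F)$ be the contact manifold supported by the open book with this page and monodromy $\mu^d$ \cite{Gi}.

\medskip

\noindent{\bf Theorem B.} {\it Suppose that $n\geq2$ and $w_0+\dots+w_n>D$. For every $d\in\Z$ and every $\varepsilon>0$, the contact manifold $M_d(F)$ has a compatible metric with $\Ric\geq(2n-\varepsilon)g$.}

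\medskip

For $d>0$ this manifold is the link of $F(z)=u^d$, where Sasakian metrics of positive Ricci curvature are known \cite{BG}. The content of the theorem is that the sign of $d$ is irrelevant. We start from a Sasakian space with a circle of conical singularities and replace each singular point by a very small Milnor fibre. The Reeb flow must then rotate the small fibres at a rate, possibly negative, which differs from the rate further out. We change the rate over a length $\Lambda$ in the logarithmic scale. This creates a shear of order $\Lambda^{-1}$, and the total concavity needed to absorb it tends to zero as $\Lambda\to\infty$. Paying for a slow change with a little concavity is a familiar idea in the study of lower Ricci bounds, see for instance \cite{CN}.

The construction needs $n\geq2$, and we do not decide whether positive Ricci curvature implies tightness in dimension three. There our curvature formula gives the following limit on any improvement of the contact sphere theorem.

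\medskip

\noindent{\bf Proposition C.} {\it For every $\varepsilon>0$ there is an overtwisted contact structure on $\Sp^3$ with a compatible metric such that, at each point, $\Scal>0$ and all sectional curvatures exceed $-\varepsilon\Scal$.}

\section{A curvature formula and proof of Proposition C}

Let $\Gamma$ be a Sasakian manifold of dimension $2n-1$ with contact form $\eta$ and Reeb field $W$. We write $g^T$, $\omega^T=\frac12d\eta$ and $\Ric^T$ for its transverse K\"ahler metric, K\"ahler form and Ricci tensor. Let $\theta$ be the coordinate on $\Sp^1=\R/2\pi\Z$. Suppose that $\lambda_t,\zeta_t$ is a basis of $\R\eta\oplus\R\,d\theta$, depending on $t$ in an interval $I$, such that
\begin{equation}\label{eq:ode}
\dot\lambda=2\zeta,\qquad \dot\zeta=2s\lambda+x\zeta
\end{equation}
for some functions $s(t)$ and $x(t)$. Assume that $\tau:=\lambda(W)>0$ and set $y:=\dot\tau/2\tau$. On $I\times\Gamma\times\Sp^1$ consider
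\[g=dt^2+\lambda^2+\zeta^2+\tau g^T .\]
Since $d\lambda=2(dt\wedge\zeta+\tau\omega^T)$, the form $\lambda$ is contact and $g$ is compatible with it. Let $X,Y$ be the basis of $\R W\oplus\R\partial_\theta$ dual to $\lambda,\zeta$, so that $X$ is the Reeb field. Let $\mathcal H=\ker\eta\subset T\Gamma$.

When $n=1$ we have $\mathcal H=0$. In that case $\lambda_t,\zeta_t$ may be any basis of constant 1-forms on $\R^2$ satisfying \eqref{eq:ode}, and $\tau$ and $y$ play no role.

\begin{lemma}\label{lem:ricci}
The subbundles $\R\partial_t$, $\R X\oplus\R Y$ and $\mathcal H$ are mutually orthogonal for $\Ric$, and
\begin{align*}
\Ric(X,X)&=2n-2s^2,\\
\Ric(X,Y)&=-\dot s-2s\,(x+(n-1)y),\\
\Ric(Y,Y)&=-\dot x-x^2-2+2s^2+2(n-1)\,y\,(y-x),\\
\Ric(\partial_t,\partial_t)&=-\dot x-x^2-2(1+s)^2-2(n-1)(\dot y+y^2),\\
\Ric|_{\mathcal H}&=\Ric^T-(2+\dot y+xy+2ny^2)\,g .
\end{align*}
\end{lemma}

\begin{proof}
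Locally, a level set of $t$ is a Riemannian submersion with flat totally geodesic fibres over the K\"ahler metric $\tau g^T$. Its connection forms $\lambda_t,\zeta_t$ have the parallel curvatures $2\tau\omega^T$ and $2y\tau\omega^T$. Its Ricci tensor $\Ric_t$ therefore has no mixed part, and equals
\[2(n-1)\begin{pmatrix}1&y\\ y&y^2\end{pmatrix}\ \text{ in the basis }X,Y,
\qquad \Ric^T-2(1+y^2)g\ \text{ on }\mathcal H.\]
The shape operator $L=\nabla\partial_t$ equals $y\,Id$ on $\mathcal H$. In the basis $X,Y$ it is the symmetric part $L_0$ of the matrix $B$ of \eqref{eq:ode}:
\[B=\begin{pmatrix}0&2\\ 2s&x\end{pmatrix},\qquad
L_0=\begin{pmatrix}0&1+s\\ 1+s&x\end{pmatrix}.\]
The matrix of $\mathcal L_{\partial_t}L$ in this basis is
\[\dot L_0+L_0B-BL_0=
\begin{pmatrix}0&\dot s\\ \dot s&\dot x\end{pmatrix}
+(1-s)\begin{pmatrix}-2(1+s)&-x\\ -x&2(1+s)\end{pmatrix}.\]
Now use the standard identities
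\[\Ric(\partial_t,\partial_t)=-\partial_t\operatorname{tr}L-\operatorname{tr}L^2,\qquad
\Ric|_{\partial_t^\perp}=\Ric_t-\mathcal L_{\partial_t}L-(\operatorname{tr}L)L,\]
with $\operatorname{tr}L=x+2(n-1)y$. They give the five formulas.

On each level set $X$ and $Y$ are commuting Killing fields with constant inner products, and $L-y\,Id$ has constant coefficients in terms of them. Hence $L$ has zero divergence and constant trace there. By the Codazzi equation $\Ric(\partial_t,\cdot)$ vanishes on the level set.
\end{proof}

\begin{proof}[Proof of Proposition C]
Let $n=1$, $q:=1+s$ and $K:=-\dot x-x^2$. For a unit vector $v$, the sectional curvature of $v^\perp$ is $G(v,v)$, where $G=\frac12\Scal\,g-\Ric$. By Lemma \ref{lem:ricci}, $\Scal=2(K-q^2)$, $G(\partial_t,\partial_t)=q^2$, and in the basis $X,Y$
\[G=\begin{pmatrix}K-q(4-q)&\dot q-2(1-q)x\\ \dot q-2(1-q)x&q(4-3q)\end{pmatrix}.\]
We will choose an odd function $x$ and an even function $q$ such that
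\begin{equation}\label{eq:three}
\Scal>0,\qquad G+\varepsilon\Scal\,g>0 .
\end{equation}

Fix $b\in(\frac12,1)$ with $(1-b)/2b<\varepsilon$, and fix $\ell\in(\frac\pi4,\frac{\pi}{4b})$. On $[-\ell,\ell]$ let $q=q_0$ be a small positive constant and let $x=-2q_0\tan2bt$. As $q_0\to0$ we have $\Scal/4q_0\to2b\sec^22bt$, and the matrix above divided by $4q_0$ tends to
\[\begin{pmatrix}\tan^22bt&\tan 2bt\\ \tan2bt&1\end{pmatrix}
-(1-b)\sec^22bt\begin{pmatrix}1&0\\0&0\end{pmatrix}.\]
The first term is positive semidefinite, so \eqref{eq:three} holds for small $q_0$.

Next take $\delta>0$ small. On $[\ell,t_1)$ put
\[x=-\delta^{-1}\cot u,\qquad u=(t_1-t)/\delta,\]
where $t_1$ is chosen so that $x$ is continuous at $\ell$ and $u(\ell)=\frac\pi2-O(\delta)$. Let $q$ be a fixed smooth function of $u$, equal to $q_0$ for $u\geq\pi/3$ and to $1$ for $u\leq\pi/6$. Here $K=\delta^{-2}$ and all other terms in $G$ are $O(\delta^{-1})$. Thus \eqref{eq:three} holds for small $\delta$. The conditions \eqref{eq:three} are open, and convex in $\dot x$, so they survive rounding the corners of $x$ in sufficiently short intervals around $\pm\ell$.

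Now solve \eqref{eq:ode} on $(-t_1,t_1)$. Near $t_1$, in suitable linear coordinates $\phi_1,\phi_2$ on $\R^2$, we have
\[\zeta=-\delta\sin u\,d\phi_1,\qquad \lambda=d\phi_2+2\delta^2(1-\cos u)\,d\phi_1 .\]
Let $m_+=2\pi\partial_{\phi_1}$, and let $m_-$ be the corresponding vector at $-t_1$. Integrating \eqref{eq:ode} in the variable $u$ gives $\lambda_\ell(m_+)=O(\delta^2)$ and $\zeta_\ell(m_+)=-2\pi\delta+o(\delta)$. On $[-\ell,\ell]$ the system \eqref{eq:ode} tends to $\dot\lambda=2\zeta$, $\dot\zeta=-2\lambda$ as $q_0\to0$. Hence the functions $\lambda_t(m_\pm)/2\pi\delta$ are uniformly close on $[-\ell,\ell]$ to $\sin2(\ell\mp t)$. Since $\pi<4\ell<2\pi$, the vectors $m_\pm$ are linearly independent, and $\lambda_{t_0}(m_+)=0$ for some $t_0\in(-\ell,\ell)$.

Divide $\R^2$ by the lattice generated by $m_\pm$, and collapse the circles in the direction $m_\pm$ at $t=\pm t_1$. The result is $\Sp^3$, and the last displayed formulas show that $\lambda$ and $g$ are smooth on it. Consider the meridian disc $\{t\geq t_0\}$ swept out by the circles in the direction $m_+$. Along its boundary both $\partial_t$ and $m_+$ lie in $\ker\lambda$. Therefore $\ker\lambda$ is overtwisted.
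\end{proof}

\begin{remark}{\rm No metric of this form containing such a disc has $\Ric>0$. The form $\alpha=d\phi_2$ is closed and coclosed on the solid torus $\{t\geq t_0\}$. On the boundary it is a multiple of $\lambda$, so $\partial_t|\alpha|^2=0$ there because $g(LX,X)=0$. The Bochner formula then gives $\int|\nabla\alpha|^2+\Ric(\alpha,\alpha)=0$.}
\end{remark}

For $n\geq2$ it is convenient to use $\tau$ as the variable, as in the Calabi ansatz. Given functions $a(\tau)$ and $\psi(\tau)>0$ with $\Delta:=a-\tau a'>0$, put
\begin{equation}\label{eq:ansatz}
\lambda=a\,d\theta+\tau\eta,\qquad
g=\lambda^2+\frac{d\tau^2}{4\tau\psi}+\tau\psi\,(\eta+a'd\theta)^2+\tau g^T .
\end{equation}
This has the form considered above, with $\dot\tau=2\sqrt{\tau\psi}$ and $\zeta=\sqrt{\tau\psi}\,(\eta+a'd\theta)$. Writing $\rho:=1+\tau\psi'/\psi$, we find
\[s=\frac{\tau\psi a''}{\Delta},\qquad y=\sqrt{\psi/\tau},\qquad
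x=\rho y-\frac{2s}{y},\qquad \dot y=(\rho-2)y^2 .\]
Substitution in Lemma \ref{lem:ricci} gives the formulas needed in the next section.

\begin{lemma}\label{lem:tau}
Let
\[Q=-2\tau\psi''-2(n+1)\psi'-2,\qquad E=4\tau s'+2s(\rho+2)-4s^2/y^2 .\]
The metric \eqref{eq:ansatz} satisfies $\Ric(X,X)=2n-2s^2$ and
\begin{align*}
\Ric(X,Y)&=-2y\,(\tau s'+(\rho+n-1)s)+4s^2/y,\\
\Ric(Y,Y)&=Q+E+4(n-1)s+2s^2,\\
\Ric(\partial_t,\partial_t)&=Q+E-4s-2s^2,\\
\Ric|_{\mathcal H}&=\Ric^T-(2+2\psi'+2n\psi/\tau-2s)\,g .
\end{align*}
\end{lemma}

We also recall a standard fact. Let $\beta$ be a 1-form on a $2n$-manifold and let $h$ be an almost K\"ahler metric with fundamental form $\frac12d\beta$. For a constant $a_0>0$, the metric $\lambda^2+h$ is compatible with $\lambda=a_0\,d\theta+\beta$. Its Reeb field is Killing, and
\begin{equation}\label{eq:kcontact}
\Ric(X,\cdot)=2n\lambda,\qquad \Ric|_\xi=\Ric_h-2h .
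\end{equation}

\section{Milnor fibres and proof of Theorem B}

Let $F$ be as in Theorem B. Put $C=F^{-1}(0)\setminus\{0\}$ and $\Sigma=F^{-1}(1)$. Denote their complex structures by $J_0,J$ and their holomorphic residue $n$-forms by $\Omega_0,\Omega$. The group $\Z_D\subset\C^*$ acts on both. We use the convention $d^c=i(\bar\partial-\partial)$.

The form $\Omega_0$ has positive weight $\sum w_i-D$, so the link of $C$ is a positive Sasakian manifold. The transverse Calabi--Yau theorem then makes its transverse Ricci curvature positive, by a change of radial function on $C$; see \cite{BGN} and \cite[Theorem 3.1]{BG}. That is, there is a function $r_0>0$ on $C$ with $r_0(\varsigma\cdot z)=|\varsigma|\,r_0(z)$ such that $\frac14dd^cr_0^2$ is a K\"ahler cone metric with $\Ric^T>0$.

Replacing $r_0$ by $r=r_0^{1/A}$ divides $g^T$ by $A$ and leaves $\Ric^T$ unchanged. Fix an integer $A>n$ so large that the Sasakian manifold $\Gamma=\{r=1\}$, with $\eta=d^c\log r$, satisfies
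\begin{equation}\label{eq:transverse}
\Ric^T\geq4n\,g^T .
\end{equation}
The flow of $W$ is $z\mapsto e^{iAt}\cdot z$. Put $N=AD\geq3$. We say that a tensor on $C$ is $O(r^{m})$ if, for each $l\geq0$, its $l$-th covariant derivative has norm $O(r^{m-l})$ as $r\to\infty$, with respect to the cone metric $dr^2+r^2(\eta^2+g^T)$.

Choose a $\C^*$-invariant Riemannian metric on $\C^{n+1}\setminus\{0\}$. It defines a connection for the submersion $F$. Let $\Phi_c$ be parallel transport from $C$ to $F^{-1}(c)$ along the segment $[0,c]$. On any compact subset of $C$ it is defined for small $c$, depends smoothly on $c$, and satisfies
\begin{equation}\label{eq:equiv}
\Phi_0=Id,\qquad\Phi_{\varsigma^Dc}(\varsigma\cdot z)=\varsigma\cdot\Phi_c(z).
\end{equation}
Thus $\Phi_1$ on $\{R\leq r\leq2R\}$ is conjugate by a dilation to $\Phi_{R^{-N}}$ on $\{1\leq r\leq2\}$. It follows that $\Phi_1$ identifies the end of $C$ with the end of $\Sigma$, equivariantly under $\Z_D$. With this identification understood,
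\begin{equation}\label{eq:rate}
J-J_0=O(r^{-N}),\qquad (\Omega-\Omega_0)/|\Omega_0|=O(r^{-N}).
\end{equation}

Our model for the end is the K\"ahler metric $h_1$ on $\{r>1\}\subset C$ with form $\frac14dd^cP_1$, where $P_1=r^2-2\log r$. In terms of $\hat\tau=r^2-1$ we have $\frac12d^cP_1=\hat\tau\eta$ and
\begin{equation}\label{eq:model}
h_1=\frac{d\hat\tau^2}{4\hat\tau\psi}+\hat\tau\psi\,\eta^2+\hat\tau g^T,\qquad\psi=1+\frac1{\hat\tau}.
\end{equation}
Apply Lemma \ref{lem:tau} with $a=1$, together with \eqref{eq:kcontact} and \eqref{eq:transverse}. The Ricci curvature of $h_1$ is $2(n-1)\hat\tau^{-2}$ orthogonally to $\mathcal H$, and at least $2n\hat\tau^{-1}-2(n-1)\hat\tau^{-2}$ on $\mathcal H$. Since $n\geq2$,
\begin{equation}\label{eq:margin}
\Ric_{h_1}\geq r^{-4}h_1\quad\text{for large }r .
\end{equation}

To fill in this end we use a theorem of Conlon and Hein \cite[Theorem 2.1(ii)]{CH}, which builds on work of Joyce and van Coevering. Let $\omega$ be an asymptotically conical K\"ahler form in complex dimension $n\geq2$, and let $f=O(r^m)$ be a smooth function with $-2n<m<-2$. Then there is a unique $v=O(r^{m+2})$ such that $\omega+i\partial\bar\partial v$ is K\"ahler and $(\omega+i\partial\bar\partial v)^n=e^f\omega^n$. The cone is not required to be Ricci-flat.

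\begin{proposition}\label{prop:page}
There are a $\Z_D$-invariant 1-form $\beta$ on $\Sigma$, and a $\Z_D$-invariant almost K\"ahler metric $h$ with fundamental form $\frac12d\beta$, such that:
\begin{enumerate}
\item $\Ric_h>0$;
\item $\beta=\hat\tau\eta$ and $h=h_1$ on $\{\hat\tau\geq R\}$, for some $R\geq2$;
\item there is an invariant strictly plurisubharmonic function $P$ on $\Sigma$, with $P=P_1+O(r^{-1})$, such that every convex combination of $\beta$ and $\frac12d^cP$ has symplectic differential.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_1=\log|\Omega_0|^2_{h_1}$, so that the Ricci form of $h_1$ is $i\partial\bar\partial U_1$. We have $dU_1=O(r^{-1})$. Also $U_1\to\infty$, because $A(\sum w_i-D)>n$. By \eqref{eq:rate}, replacing $J_0$ with $J$ changes $dd^cP_1$ by $O(r^{-3})$ and $dd^cU_1$ by $O(r^{-5})$. In view of \eqref{eq:margin}, both $P_1$ and $U_1$ are strictly plurisubharmonic on $\Sigma$ outside a compact set.

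As in \cite[Section 2]{CH}, we extend them inwards. Compose each with a convex non-decreasing function which is constant up to a large value, has positive derivative after it, and is eventually the identity. The results extend by constants to plurisubharmonic functions on $\Sigma$, strictly so outside a compact set. Add a small multiple of $\chi|z|^2$, where $\chi$ is an invariant compactly supported function equal to $1$ near that set. We obtain invariant strictly plurisubharmonic functions $\tilde P$ and $U$ on $\Sigma$ which agree with $P_1$ and $U_1$ for large $r$.

The K\"ahler form $\tilde\omega=\frac14dd^c\tilde P$ is asymptotically conical, and by \eqref{eq:rate}
\[f:=\log|\Omega|^2_{\tilde\omega}-U=O(r^{-3}).\]
Since $-2n<-3<-2$, the theorem quoted above gives $v=O(r^{-1})$, which is invariant by uniqueness. Let $P=\tilde P+2v$, let $\hat\beta=\frac12d^cP$, and let $\hat h$ be the K\"ahler metric with form $\frac12d\hat\beta$. Then $\log|\Omega|^2_{\hat h}=U$, so $\Ric_{\hat h}>0$. Moreover
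\[\hat\beta-\hat\tau\eta=O(r^{-2}),\qquad \hat h-h_1=O(r^{-3}).\]

Finally, use a fixed cut-off function of $r/R_1$ to interpolate on the set $\{R_1\leq r\leq2R_1\}$ from $(\hat\beta,\hat h)$ to $(\hat\tau\eta,h_1)$. Call the resulting pair $(\beta,h')$. For large $R_1$ the form $d\beta$ is symplectic and (3) holds. Let $h$ be the metric compatible with $\frac12d\beta$ obtained from $h'$ by polar decomposition. It agrees with $h'$ outside the interpolation region. Inside it $h-h_1=O(r^{-3})$, uniformly in $R_1$, and so $\Ric_h-\Ric_{h_1}=O(r^{-5})$. By \eqref{eq:margin}, (1) holds when $R_1$ is large.
\end{proof}

We now construct the closed manifold. Let $\Lambda$ be a large parameter and set
\[\nu=d/N,\qquad\tau_0=e^{-3\Lambda},\qquad\sigma=\Lambda^{-3/2},\qquad\tau=\tau_0\hat\tau .\]
Fix three smooth functions on $\R$, independent of $\Lambda$:
\begin{itemize}
\item $p$, equal to $\nu$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$;
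\item $\chi_0$, equal to $0$ on $(-\infty,\frac32R]$ and to $1$ on $[2R,\infty)$;
\item $\chi_1$, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$.
\end{itemize}
On $[R\tau_0,1)$ define
\begin{align*}
a(\tau)&=\int_\tau^1p\Big(\frac{\log u}{\Lambda}\Big)\,du,\\
\psi(\tau)&=1+\chi_1(\tau)\frac{\tau_0}{\tau}
-\chi_0\Big(\frac{\tau}{\tau_0}\Big)\big(\tau+\sigma\chi_1(\tau)\log\tau\big).
\end{align*}
Then $a=1-\tau$ and $\Delta=1$ for $\tau\geq e^{-\Lambda}$, while $a=a_0-\nu\tau$ for $\tau\leq e^{-2\Lambda}$, with $a_0$ constant. Since $\Delta'=-\tau a''=p'/\Lambda$, both $\Delta$ and $a_0$ are $1+O(e^{-\Lambda})$. For large $\Lambda$ we also have $\psi>0$. Hence \eqref{eq:ansatz} defines a contact form and a compatible metric on $[R\tau_0,1)\times\Gamma\times\Sp^1$.

For $\tau\geq\frac23$ write $1-\tau=u^2$. Then
\[\lambda=u^2d\theta+(1-u^2)\eta,\qquad
g=\frac{du^2}{1-u^2}+u^2d\theta^2+(1-u^2)(\eta^2+g^T).\]
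Both extend smoothly when the $\theta$-circles are collapsed at $\tau=1$.

To close the other end, let
\[Z=\{(z,\theta)\in\C^{n+1}\times\Sp^1:\ F(z)=e^{id\theta}\}.\]
The map $(z,\theta)\mapsto(e^{id\theta/D}\cdot z,\theta)$ is a covering $\Sigma\times\R\to Z$. By $\Z_D$-invariance, the tensors
\begin{equation}\label{eq:core}
\lambda=a_0\,d\theta+\tau_0\beta,\qquad g=\lambda^2+\tau_0h
\end{equation}
descend to $Z$. Identify the end of $Z$ with that of $C\times\Sp^1$ using $\Phi_{e^{id\theta}}$. By \eqref{eq:equiv}, the covering map is given on the end by the time $\nu\theta$ flow of $W$. So the form $\eta$ on the end of $\Sigma$ corresponds to $\eta-\nu\,d\theta$ on the end of $Z$. It follows from Proposition \ref{prop:page}(2) that \eqref{eq:core} agrees with \eqref{eq:ansatz} for $R\tau_0\leq\tau\leq\frac32R\tau_0$. Gluing along this region gives a closed manifold $M$ with a contact form $\lambda$ and a compatible metric $g$.

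\begin{lemma}\label{lem:book}
For large $\Lambda$, $(M,\ker\lambda)$ is contactomorphic to $M_d(F)$.
\end{lemma}

\begin{proof}
The function $\theta$ defines an open book on $M$ with binding $\Gamma$. The form $\lambda$ restricts to $\eta$ on the binding and to the Liouville form $\tau_0\beta$ on each page, so the open book supports $\ker\lambda$. A supported contact structure is determined by the homotopy class of its family of Liouville pages, with their boundaries identified through the binding \cite{Gi}. It remains to compare this family with the Milnor fibration.

Apply the dilation which takes the boundary of the pages to $r=1$. The pages become domains in $F^{-1}(ce^{id\theta})$, where $c>0$ tends to $0$ as $\Lambda\to\infty$. By Proposition \ref{prop:page}(3), our family is homotopic to the family of domains $\{P_\theta\leq1\}$ with the forms $d^cP_\theta$. Here $P_\theta$ is the rotated and rescaled copy of $P$, and it tends to $r^2$ smoothly on compact subsets of $C$ as $c\to0$.

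The pullback of the Milnor fibration under the degree $d$ map of the circle has the same description, with $|z|^2$ in place of $P_\theta$. All convex combinations of $P_\theta$ and $|z|^2$ are strictly plurisubharmonic exhaustions. They have $1$ as a regular value for small $c$, because $r^2$ and $|z|^2$ both have positive derivative along the dilation orbits in $C$. Their sublevel sets give the required homotopy. Throughout it the boundaries are identified using $\Phi$ and Gray stability.
\end{proof}

Theorem B follows from Lemma \ref{lem:book} and the next estimate.

\begin{proposition}\label{prop:estimate}
Given $\varepsilon>0$, we have $\Ric\geq(2n-\varepsilon)g$ on $M$ for all sufficiently large $\Lambda$.
\end{proposition}

\begin{proof}
There are three regions. In this proof $O(\cdot)$ denotes a pointwise bound, with a constant independent of $\Lambda$ and of the point.

{\it The core, together with $\tau\leq2R\tau_0$.} Here $a=a_0-\nu\tau$. The metric therefore has the form \eqref{eq:core}, except that on $R\leq\hat\tau\leq2R$ the metric $h$ is modified by putting
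\[\psi=1+1/\hat\tau-\chi_0(\hat\tau)\,(\tau_0\hat\tau+\sigma\log\hat\tau-3\Lambda^{-1/2})\]
in \eqref{eq:model}. As $\Lambda\to\infty$ the modified metrics converge smoothly to $h$ on a fixed compact subset of $\Sigma$. Their Ricci curvatures are thus bounded below by some $c_0>0$. By \eqref{eq:kcontact}, $\Ric(X,\cdot)=2n\lambda$ and $\Ric|_\xi\geq(c_0/\tau_0-2)g$. Hence $\Ric\geq2n\,g$ for large $\Lambda$.

{\it The region $\tau\geq\frac13$.} Here $s=0$. The function $\psi$ equals $1-\tau$ for $\tau\geq\frac23$, and converges smoothly to $1-\tau$ on $[\frac13,\frac23]$. For $\psi=1-\tau$, Lemma \ref{lem:tau} and \eqref{eq:transverse} give $Q=2n$ and $\Ric|_{\mathcal H}\geq(2n+2n/\tau)g$. So the estimate holds for large $\Lambda$, and it extends to the binding by continuity.

{\it The region $2R\tau_0\leq\tau\leq\frac13$.} Here
\[\psi=1-\tau+\tau_0/\tau-\sigma\log\tau .\]
We have $\tau_0/\tau\leq\frac14$ and $\sigma|\log\tau|\leq3\Lambda^{-1/2}$. Therefore $\frac23\leq\psi\leq2$, $\rho=O(1)$, and $y$ is comparable to $\tau^{-1/2}$. From $s=-\psi p'/(\Lambda\Delta)$ we get
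\[|s|+|\tau s'|=O(\Lambda^{-1}).\]
A direct computation gives
\[Q=2n+\frac{2(n-1)\tau_0}{\tau^2}+\frac{2n\sigma}{\tau}.\]
By Lemma \ref{lem:tau} and \eqref{eq:transverse}, the Ricci curvature on $\mathcal H$ is at least
\[2n+2s+\frac1\tau\Big(2n-2(n-1)\frac{\tau_0}{\tau}+2\sigma+2n\sigma\log\tau\Big),\]
and the expression in parentheses is positive for large $\Lambda$. The other components satisfy
\begin{gather*}
\Ric(X,X)=2n-O(\Lambda^{-2}),\qquad \Ric(X,Y)=O(\Lambda^{-1}\tau^{-1/2}),\\
\Ric(Y,Y),\ \Ric(\partial_t,\partial_t)\ \geq\ 2n+2n\sigma/\tau-O(\Lambda^{-1}).
\end{gather*}
Only the $X,Y$ block remains to be checked. For large $\Lambda$, the diagonal entries of $\Ric-(2n-\varepsilon)g$ in this block are at least $\varepsilon/2$ and $2n\sigma/\tau$. Their product is at least $n\varepsilon\Lambda^{-3/2}/\tau$, whereas the square of the off-diagonal entry is $O(\Lambda^{-2}/\tau)$. So the block is positive definite.
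\end{proof}

\begin{remark}{\rm These metrics do not collapse. On $\{\tau\geq\frac23\}$ they are independent of $\varepsilon$ and $d$, so their volumes have a positive lower bound depending only on $F$. Their curvature is not uniformly bounded above, and the construction says nothing about sectional curvature pinching in higher dimensions.}
\end{remark}

\section{Overtwisted spheres and proof of Theorem A}

For $k\geq1$ consider
\[F_k=z_0^{k+1}+z_1^2+\dots+z_n^2 .\]
Its weights are $2,k+1,\dots,k+1$ and its degree is $2(k+1)$, so Theorem B applies whenever $n\geq2$. The open book of $M_1(F_k)$ is the Milnor open book $\arg F_k$ on $\Sp^{2n+1}$. Hence $M_{-1}(F_k)$ is the same smooth sphere, with the open book $\arg\overline{F_k}$. We denote its contact structure by $\xi_k$. The structure $\xi_1$ is the one defined by a left-handed Dehn twist, studied in \cite{BvK}.

The Milnor fibre of $F_k$ is a linear plumbing of $k$ copies of $D^*\Sp^n$, and $\mu$ is a product of the Dehn twists in the $k$ zero sections, each occurring once \cite{Se}. A cyclic permutation of the factors of $\mu^{-1}$ brings the twist in an end sphere to the last position. The remaining factors are supported in the plumbing of the other $k-1$ spheres, which is a ball if $k=1$. So the open book of $\xi_k$ is a negative stabilization. Casals, Murphy and Presas \cite[Theorem 1.1]{CMP} proved that every such open book supports an overtwisted structure. Thus each $\xi_k$ is overtwisted.

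We next find the homotopy classes of the $\xi_k$; compare Morita's computation for Brieskorn spheres \cite{Mo}. Let $\mathcal J_m\cong SO(2m)/U(m)$ be the space of orthogonal complex structures on $\R^{2m}$ which induce a given orientation. Since $T\Sp^{2n+1}\oplus\R=\Sp^{2n+1}\times\R^{2n+2}$, the almost contact structures on $\Sp^{2n+1}$ with a given orientation are classified up to homotopy by $\pi_{2n+1}(\mathcal J_{n+1})$.

\begin{lemma}\label{lem:classes}
The class of $\xi_k$ is $k\gamma$, where $\gamma\in\pi_{2n+1}(\mathcal J_{n+1})$ is independent of $k$. If $n$ is even, this group is finite and is generated by $\gamma$. If $n$ is odd, $\gamma$ has infinite order.
\end{lemma}

\begin{proof}
Regard the sphere as the rounded boundary of $\{|z|\leq1,\ |F_k|\leq c\}$. In the usual construction of a supported contact form, $\xi_k$ is induced by a Liouville form defined near this boundary. That form is the sum of a fibrewise Liouville form and a large multiple of the pullback by $\overline{F_k}$ of the standard one on $\C$. A compatible complex structure is therefore homotopic to the one which equals $i$ on $\ker dF_k$ and $-i$ on the orthogonal complex line.

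Let $v(z)$ be the normalized conjugate gradient of $F_k$, which spans that line, and let $S_v$ be the real reflection in $v^\perp$. The complex structure just described is $S_{v(z)}\,i\,S_{v(z)}$. The map $v:\Sp^{2n+1}\to\Sp^{2n+1}$ has degree $(-1)^{n+1}k$, since the Milnor number of $F_k$ is $k$. This proves the first assertion, with $\gamma$ equal up to sign to the class of $v\mapsto S_v\,i\,S_v$.

Now $v\mapsto S_v$ is a clutching function for $T\Sp^{2n+2}$, and the associated bundle of complex structures is $\mathcal J_{n+1}\to\mathcal J_{n+2}\to\Sp^{2n+2}$. Hence $\gamma$ generates the image of the first map in the exact sequence
\[\pi_{2n+2}(\Sp^{2n+2})\to\pi_{2n+1}(\mathcal J_{n+1})\to\pi_{2n+1}(\mathcal J_{n+2}).\]
The last group is stable, and equals $\pi_{2n+2}(SO)$ by Bott periodicity. It vanishes for even $n$ and has order at most two for odd $n$. Finally, $\pi_{2n+1}(\mathcal J_{n+1})$ is finite for even $n$ and infinite for odd $n$ \cite{Ma}.
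\end{proof}

\begin{proof}[Proof of Theorem A]
Each $\xi_k$ is overtwisted, and by Theorem B it has compatible metrics with $\Ric\geq(2n-\varepsilon)g$ for every $\varepsilon>0$.

Let $n$ be even and let $\xi$ be an overtwisted structure on $\Sp^{2n+1}$. After a reflection, if necessary, it induces the same orientation as the $\xi_k$. By Lemma \ref{lem:classes} it is homotopic to some $\xi_k$ as an almost contact structure. On a closed manifold, overtwisted structures which are homotopic in this sense are isotopic \cite{BEM}. So $\xi$ is isomorphic to $\xi_k$.

If $n$ is odd, the $\xi_k$ are pairwise non-homotopic. The mapping class group of $\Sp^{2n+1}$ is finite, so they fall into infinitely many isomorphism classes.
\end{proof}

We can now say exactly which lower Ricci bounds imply tightness.

\begin{corollary}
Let $n\geq2$ and $c\in\R$. The following are equivalent:
\begin{enumerate}
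\item every closed contact $(2n+1)$-manifold which has a compatible metric with $\Ric\geq c\,g$ is tight;
\item $c\geq2n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem A shows that (1) implies (2). The converse is a combination of known results. If $\Ric\geq2n\,g$, then $X$ is Killing by \eqref{eq:basic}, so the closure of its flow is a torus preserving $\lambda$. A nearby generator $X'$ of a circle subgroup is the Reeb field of $\lambda/\lambda(X')$. A closed contact manifold with a periodic Reeb flow is symplectically fillable \cite{NP}. An overtwisted one has vanishing contact homology and is not fillable \cite{BvK,CMP,Pa}.
\end{proof}

\end{document}
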